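\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Two-Page Book Embeddings of 5-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2014, Bekos, Gronemann and Raftopoulou~\cite{BGR} proved that two pages suffice for every planar graph of maximum degree four, and they asked about maximum degree five. Hoffmann and Klemz~\cite{HK} later settled the triconnected case. We answer the question in full: every planar graph of maximum degree five is subhamiltonian, and a two-page book embedding can be computed in polynomial time. The proof contracts parts of the graph that the spine can traverse in almost any prescribed way, and combines these contractions with Tutte paths. The statement fails for maximum degree seven, so six is the only degree bound that remains open.
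\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{book embedding} of a graph places the vertices on a line, the \emph{spine}, and draws every edge in one of several half-planes bounded by the spine, the \emph{pages}, so that no two edges cross. Such layouts have been studied since the seventies, partly because of their use in circuit design~\cite{BK,CLR}. Four pages are enough for all planar graphs~\cite{Y89}, and some planar graphs need four~\cite{Four,Y20}. Bernhart and Kainen~\cite{BK} show that two pages are enough exactly for the \emph{subhamiltonian} graphs, that is, for the subgraphs of planar hamiltonian graphs. Recognizing these graphs is NP-complete~\cite{Wig}, which motivates the search for sufficient conditions. We consider a bound on the degree, and call a planar graph \emph{$k$-planar} if its maximum degree is at most~$k$.

The classical conditions concern connectivity. Whitney~\cite{Whi} proves that triangulations without separating triangles are hamiltonian, and Tutte~\cite{Tut} extends this to all 4-connected planar graphs. Kainen and Overbay~\cite{KO} deduce from Whitney's theorem that planar graphs without separating triangles are subhamiltonian. Degree bounds enter with Heath~\cite{Heath}, who embeds 3-planar graphs in two pages. Bauern\"oppel (see~\cite{HK}) and, independently, Bekos et al.~\cite{BGR} do the same for 4-planar graphs, and the latter pose the 5-planar case as an open problem. Two partial answers are known. Guan and Yang~\cite{GY} embed 5-planar graphs in three pages. Hoffmann and Klemz~\cite{HK} obtain two pages for triconnected 5-planar graphs. Their theorem needs the degree bound only at the vertices of separating triangles, and they show that in this form five cannot be replaced by six.

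We prove that all 5-planar graphs are subhamiltonian (Theorem~\ref{thm:main}). Like~\cite{BGR,HK}, we contract separating triangles, and like~\cite{KO}, we triangulate by inserting a vertex into each large face. The difficulty is that contractions raise degrees and create new separating triangles. Hoffmann and Klemz use triconnectivity to select contractions after which no separating triangle is left. We instead let the contractions cascade, and allow the contracted parts to have any degree. In Section~\ref{sec:clusters} we identify a routing property of these parts that is preserved when they are merged. This is in the spirit of Catlin's collapsible subgraphs~\cite{Cat}, although the property and its proof are different. In Section~\ref{sec:general} we show that the merging can always be continued until Whitney's theorem applies or the graph reduces to a smaller one.

\section{Subhamiltonicity via Tours and Clusters}
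\label{sec:clusters}

In this section we first replace the spine by an object that has to satisfy only parity and connectivity conditions. Then we define clusters and show how to build larger clusters from smaller ones. All drawings are on the sphere. The graph $G$ is always simple, whereas multigraphs may have loops and parallel edges.

A \emph{network} is a finite multigraph with no drawing attached. Its edges are called \emph{links}, and its vertices will mostly be vertices and faces of a plane graph $G$. A network is \emph{closed} if it is connected and all its degrees are even. It \emph{visits} the faces that are among its vertices. It \emph{covers} a vertex $v$ of $G$ if $v$ has exactly two links and both lead to faces incident to $v$; the two faces may be equal.

A \emph{tour} of a set $W\subseteq V(G)$ is a closed network that covers all vertices of $W$ and has only faces as further vertices. A \emph{strand} of $W$ between two distinct faces is defined in the same way, except that these two faces have odd degree. For example, a cyclic order of $V(G)$ in which consecutive vertices share a face gives a tour of $V(G)$. Tours are essentially the duals of the facet cycles of Demaine et al.~\cite{DEEHO}, who also use the uncrossing argument below.

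\begin{lemma}\label{lem:tour}
A connected planar graph $G$ with at least two vertices has a two-page book embedding if and only if some plane embedding of $G$ admits a tour of $V(G)$.
\end{lemma}
\begin{proof}
The spine of a two-page book embedding closes up to a simple closed curve that meets the drawing exactly in the vertices. Consecutive vertices on this curve share a face, so there is a tour.

Conversely, given a tour, choose a point in each visited face and draw the links of that face inside it without crossings. At each such point, pair up the links in a non-crossing way and pull the pairs apart. We obtain disjoint simple closed curves whose union meets $G$ exactly in $V(G)$. If there are several curves, then by connectivity two of them run next to each other at one of the chosen points, and re-pairing their four links merges them. Hence we can reach a single curve. Its two sides are the pages.
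\end{proof}

Let $N$ be a vertex of a closed network $\Lambda$. A set of links of $N$ is \emph{detachable} if it consists of all links from $N$ to some union of components of $\Lambda-N$. Detachable sets have even size, and their intersections are detachable. Therefore
\begin{equation}\label{eq:parity}
\text{two detachable sets never have exactly one link in common.}\tag{$*$}
\end{equation}

From now on, $G$ is a biconnected 5-planar graph with a fixed embedding. A \emph{big node} is a closed disk that contains at least two vertices, whose boundary meets $G$ only by crossing edges, and within which the drawing of $G$ is connected. Given a family of disjoint big nodes, we call the vertices outside them \emph{small nodes}. Shrinking every big node to a point gives a plane multigraph $H$. It is connected and has no bridge, and no small node is a cutvertex of $H$. Each face of $H$ comes from a face of $G$, and in networks we identify the two.

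The ends of edges at a node are its \emph{legs}, and the angles between consecutive legs are its \emph{gaps}. A node of degree $d$ thus has $d$ gaps, each lying in a face. In a network, a big node \emph{uses} a set $P$ of its gaps if it has one link to the face of each gap in $P$ and no other links. The set $P$ is \emph{admissible} if $|P|$ is even and, in case the node has degree at least six, $P$ omits at least one gap. In particular, every even set of at most four gaps is admissible.

A big node $X$ is a \emph{cluster} if the following two properties hold for every closed network in which $X$ uses an admissible set $P$ and in which the vertices inside $X$ do not occur.
\begin{enumerate}[{C}-1:]
\item $X$ can be \emph{resolved}: we can delete $X$ and cover the vertices inside it, adding faces where needed, so that the network is closed again.
\item Let $\alpha,\alpha'\notin P$ be the two gaps next to some leg of $X$, and suppose that $P\cup\{\alpha,\alpha'\}$ is admissible. Then $X$ can be resolved so that the face of $\alpha$ or the face of $\alpha'$ is visited.
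\end{enumerate}
Both properties depend only on $G$ and the disk $X$. The network consisting of $X$ alone is allowed, with $P=\emptyset$.

We assume in the following that all big nodes of $H$ are clusters. To verify C-1 for a larger disk $N$, it is enough to replace $N$ by its contents so that the network stays closed, the old clusters that appear use admissible sets, and all other vertices in $N$ are covered. The old clusters can then be resolved one at a time. When we form a disk from a union of nodes, edges and regions, we mean a small neighborhood of this union.

\begin{lemma}\label{lem:loop}
If a loop at a node $X$ bounds a face of $H$, then $X$ and this face form a cluster.
\end{lemma}
\begin{proof}
The node $X$ is big, since $G$ is simple. Every gap of the new node contains a gap of $X$, and the two gaps next to a leg contain the two gaps of $X$ next to that leg. We never need the gap of $X$ inside the loop, so the corresponding sets of gaps of $X$ are admissible. Both properties are therefore inherited from $X$.
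\end{proof}

Consider now a cycle of length two or three in $H$ and one of the two regions $R$ that it bounds. The nodes of the cycle are its \emph{corners}. Their gaps, and their legs not on the cycle, are \emph{inner} or \emph{outer} according to whether they lie in $R$. A corner is \emph{bad} if it is small and has three outer legs. The degree bound enters mainly through the following fact: a bad corner has degree five and no inner leg.

A \emph{passage} between two corners, its \emph{ends}, is a network that covers the vertices of $G$ inside $R$, whose further vertices are the corners and faces, and that satisfies the following conditions.
\begin{enumerate}[{P}-1:]
\item The two ends are the only vertices of odd degree, and every component contains a corner.
\item The links of a corner use distinct inner gaps, and a small corner has at most one link.
\item Every big corner has an unused inner gap, unless it is an end and has only one inner gap.
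\end{enumerate}

\begin{lemma}\label{lem:cycle}
Suppose that no corner is bad and that there is a passage between any two corners. If the cycle has length three, suppose also that some corner is small or has an outer leg. Then $R$ and the corners form a cluster $N$.
\end{lemma}
\begin{proof}
We call the edges of the cycle \emph{sides}. An outer gap between two outer legs of a corner is an \emph{own gap} of that corner. Own gaps are gaps of $N$, and a small corner has at most one. Every other gap of $N$ runs along a side, or along several sides if it passes a corner without outer legs.

We start with C-1. Let $N$ use an admissible set $P$ in a closed network. Assign each gap in $P$ that is not an own gap to one of the sides along which it runs, and call these sides \emph{occupied}. A corner is \emph{even} or \emph{odd} according to the number of its own gaps in $P$. Let $\varepsilon$ be the number of even corners and $\sigma$ the number of occupied sides. Since $|P|$ is even, $\sigma$ has the parity of the number of odd corners.

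We replace $N$ by the corners, each of which keeps the links of its own gaps. The corners get \emph{extra} links in three ways. We add one passage, which counts as one extra link for each end. The link of each occupied side is \emph{taken} by one of the two corners on that side. Finally, along an unoccupied side we may add a \emph{hop}, which links both of its corners to the face outside it. We give one extra link to each odd corner and two to each even corner, except that in two situations an odd big corner gets three. Then all degrees are even, and the small corners are covered.

\begin{description}
\item[Case 1] \emph{The cycle has length two.} Here $\sigma\equiv\varepsilon\pmod 2$, and the passage makes the network connected. If $\sigma=\varepsilon$, each even corner takes one side. If $(\varepsilon,\sigma)=(2,0)$, we add a hop. If $(\varepsilon,\sigma)=(0,2)$, one corner takes both sides, and we choose it as follows. If some own gap is not in $P$, we choose its corner, which has at least two own gaps and is therefore big. Otherwise $P$ contains all gaps, so $N$ has degree four and each corner has two outer legs. As $G$ is simple, some corner is big, and we choose it. By P-3 it has an unused gap or degree four. Either way the chosen corner uses an admissible set.

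\item[Case 2] \emph{The cycle has length three and $\sigma<\varepsilon$.} Note that $\sigma\not\equiv\varepsilon\pmod 2$. We name the corners $A,B,C$ as described below, and add a passage between $A$ and $B$ and a hop along $BC$. This makes the network connected.
\begin{itemize}
\item[$-$] $(\varepsilon,\sigma)=(1,0)$: Let $B$ be the even corner.
\item[$-$] $(\varepsilon,\sigma)=(2,1)$: Let $C$ be the odd corner and $A$ an even corner on the occupied side. Then $A$ takes this side.
\item[$-$] $(\varepsilon,\sigma)=(3,2)$: Let $AB$ and $AC$ be occupied. They lie along different gaps of $N$, so $B$ or $C$ has an outer leg, say $C$. Then $A$ takes $AB$, and $C$ takes $AC$.
\item[$-$] $(\varepsilon,\sigma)=(3,0)$: Let $C$ be small or have an outer leg. We add a second hop along $AC$.
\end{itemize}

\item[Case 3] \emph{The cycle has length three and $\sigma>\varepsilon$.} If $\sigma=\varepsilon+1$, each even corner takes one occupied side. Otherwise $(\varepsilon,\sigma)=(0,3)$, so $N$ has degree at least six and some own gap is not in $P$. Its corner is big, takes both of its sides, and keeps this gap unused.

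In both situations one occupied side $XY$ is left, and every corner is one extra link short. We may let $X$ take this side and add a passage between the other two corners. If the result is disconnected, then the links of $N$ that went to $X$ form a detachable set. The same holds with $Y$ in place of $X$. The two sets share exactly the link of $XY$, so by~\eqref{eq:parity} one of the two choices gives a connected network.
\end{description}

We check admissibility for a big corner with at most two extra links. If it has no outer leg, then at most one of its sides is occupied, and by our choices it gets a link along at most one side. Hence its links use distinct gaps in all cases. If it is not an end of the passage, it has an unused gap by P-3. If it is an end, it has a link along at most one side. Then the gap at its other side is unused, provided that it has an outer leg. If it has none, P-3 gives an unused gap or shows that its degree is two. This proves C-1.

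For C-2, let $X$ be the corner that has the leg between $\alpha$ and $\alpha'$. Add to the network a triangle through $N$ and two auxiliary vertices, which play the roles of the faces of $\alpha$ and $\alpha'$. Apply the construction above to $P\cup\{\alpha,\alpha'\}$. If $\alpha$ or $\alpha'$ is not an own gap, assign it to the side next to the given leg. Then $X$ receives at least one of the two auxiliary links. This is clear if one of the two gaps is an own gap. Otherwise $X$ is even and both of its sides are occupied, and in each of the cases such a corner takes a side.

If $X$ receives both links, delete the auxiliary vertices. The corner $X$ has further links, as the network is connected, so it is big. We resolve the other corners and apply C-2 to $X$. Suppose instead that $X$ receives the link of $\alpha$, while the link of $\alpha'$ is taken by the other corner $Y$ of a side $XY$. Then we replace the auxiliary path from $X$ to $Y$ by a hop along this side. The corner $X$ merely trades one gap for an unused one, the network stays closed, and it visits the face of $\alpha'$.
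\end{proof}

Separation pairs need one more way of merging. Let $e$ be an edge of $H$ between distinct nodes $X$ and $Y$, and let a curve join $X$ to $Y$ through a face $F$. A region bounded by $e$ and this curve is a \emph{lens} with \emph{terminals} $X$ and $Y$. Inner legs, outer legs and own gaps are defined as before. We fix a second face $\Phi$ in the lens that is incident to both terminals. Each terminal has two \emph{reserved} gaps: the one in which the curve ends, and a fixed gap in $\Phi$.

Let $W$ be the set of vertices of $G$ inside the lens. A \emph{traversal} is a network that covers $W$ and whose further vertices are $X$, $Y$ and faces, including $\Phi$ and $F$. We require that every component contains one of $X,Y,\Phi,F$, that small terminals have no links, and that big terminals use only unreserved gaps in the lens. The traversal is \emph{even} if all degrees are even, and \emph{odd} if exactly $\Phi$ and $F$ have odd degree. It \emph{spares} a terminal if some unreserved gap of this terminal in the lens is unused.

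\begin{lemma}\label{lem:lens}
For a lens the following hold.
\begin{enumerate}[(i)]
\item Suppose that each terminal has at least two inner legs and is spared by some odd traversal, and that some terminal has an outer leg. Then the lens and its terminals form a cluster.
\item Suppose that $X$ is big and $Y$ has exactly one inner leg. Suppose also that there are an odd and an even traversal that spare $X$ and in which $Y$ has no links. Then $X$ and $W$ form a cluster.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be the new node, and let it use an admissible set $P$ in a closed network.

(i) We may assume that $Y$ has an outer leg. Let $F'$ be the face on the outer side of $e$. Besides the own gaps of the terminals, $N$ has a gap along the curve and a gap along $e$, which we denote by their faces $F$ and $F'$. If $X$ has no outer leg, these gaps coincide and count as $F$. A small terminal has at most one own gap. As before, a terminal is even or odd according to the number of its own gaps in $P$.

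Replace $N$ by an odd traversal that spares $X$. The terminals keep the links of their own gaps and are linked to the following faces in addition.
\begin{center}
\begin{tabular}{lll}
$P\cap\{F,F'\}$ & terminals & additional links\\ \hline
$\emptyset$ & both odd & $X$ to $\Phi$; $Y$ to $F$\\
$\emptyset$ & both even & $X$ to $\Phi,F'$; $Y$ to $F,F'$\\
$\{F\}$ & one even, one odd & the even one to $\Phi,F'$; the odd one to $F'$\\
$\{F'\}$ & one even, one odd & the even one to $\Phi,F'$; the odd one to $F$\\
$\{F,F'\}$ & both even & $X$ to $\Phi,F$; $Y$ to $F,F'$\\
$\{F,F'\}$ & both odd & one to $\Phi$; the other to $F'$
\end{tabular}
\end{center}
All degrees are even, and small terminals are covered. Since the traversal connects $\Phi$ to $F$, the network is connected in the first five rows. In the last row one of the two choices is connected by~\eqref{eq:parity}, as in Case~3 above. If $X$ has no outer leg, only the first three rows occur, and $X$ uses its single outer gap once. Moreover, $X$ is spared, and $Y$ uses at most two of its three gaps in $\Phi,F,F'$. This proves C-1.

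For C-2, note that the construction always visits $F$. If neither $\alpha$ nor $\alpha'$ is $F$, then one of them is an own gap, and the other is an own gap or $F'$. The argument with two auxiliary vertices from Lemma~\ref{lem:cycle} then applies unchanged.

(ii) Since $H$ has no bridge, every component inside the lens is adjacent to $X$. So there is a big node $N$ that contains $X$ and $W$ and whose legs are $e$, the outer legs of $X$, and the inner edge to $Y$. The gaps next to this last leg lie in $\Phi$ and $F$. Its other gaps are gaps of $X$ outside the lens. We identify $P$ with a set of gaps of $X$, writing $\Phi$ and $F$ for the reserved ones.

If $\Phi,F\in P$, we add the even traversal and let $X$ use $P$ in addition. Otherwise we add the odd traversal and let $X$ use the symmetric difference of $P$ and $\{\Phi,F\}$ in addition. In both cases the network is closed and visits $\Phi$ and $F$, and $X$ is spared. This gives C-1. It also gives C-2 if $\alpha$ or $\alpha'$ is one of $\Phi,F$. Otherwise we finish by applying C-2 to $X$.
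\end{proof}

\section{Two-Page Book Embeddings of General 5-Planar Graphs}
\label{sec:general}

Throughout this section we assume that some 5-planar graph has no two-page book embedding. Let $G$ be such a graph with the fewest vertices and, subject to this, the fewest edges. A graph fits in two pages if all its blocks do~\cite{BK}, so $G$ is biconnected.

The plan is as follows. We first exclude two configurations and fix an embedding of $G$. Then we contract clusters as far as possible, set aside certain vertices of degree two, and triangulate what remains. Inside an innermost non-facial cycle of length at most three, Tutte paths supply the passages and traversals that allow a further contraction. Hence no such cycle exists, and Whitney's theorem yields a tour.

\begin{lemma}\label{lem:replace}
In an embedding of $G$, let a simple closed curve meet $G$ in exactly two vertices $x,y$ and run through two distinct faces $\Phi,F$. Suppose that it encloses a set $W$ of at least two vertices together with their edges, and nothing else. Then $W$ does not have both a strand between $\Phi$ and $F$ and a tour that visits $\Phi$ or $F$.
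\end{lemma}
\begin{proof}
Suppose that it has both. Replace $W$ by a single vertex $w$ adjacent to $x$ and $y$. Both $x$ and $y$ have neighbors in $W$, so the new graph is 5-planar. By minimality it has an embedding with a tour. In this embedding, replace the path $xwy$ by the enclosed drawing or its mirror image, so that $\Phi$ and $F$ become the two faces at $w$. If $w$ was linked to both faces, substitute the strand for it. If $w$ was linked twice to one face, substitute the tour of $W$, choosing the mirror image if necessary so that it visits this face. We obtain a tour of $V(G)$, contrary to Lemma~\ref{lem:tour}.
\end{proof}

A vertex $w$ of degree two is \emph{trapped} if its two faces are a triangle $uwv$ and a quadrilateral $uwvz$, where $z$ has degree five.

\begin{lemma}\label{lem:trapped}
$G$ has an embedding without trapped vertices.
\end{lemma}
\begin{proof}
Call an embedding \emph{optimal} if it has the fewest trapped vertices. Suppose that $w$ is trapped in an optimal embedding, with $u,v,z$ as above. Reflecting $w$ across the edge $uv$ traps no new vertex, so $w$ must remain trapped. Hence the other face at $uv$ is a triangle $uvz'$ in which $z'$ has degree five, and $z'\ne z$. In particular, the reflection gives another optimal embedding, so $z$ and $z'$ play symmetric roles. Each of $u$ and $v$ has at most one neighbor outside $U=\{u,v,w,z,z'\}$.

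We claim that every component $K$ of $G-U$ is adjacent to both $z$ and $z'$. Suppose that $K$ is not adjacent to $z'$. If it were adjacent to both $u$ and $v$, then a path through $K$ and the edge $uv$ would separate $z'$ from $z$, and $z'$ would be a cutvertex. So $K$ is adjacent exactly to $z$ and, say, $u$. By biconnectivity nothing lies between $K$ and the edge $uz$. Reflect $K$ across this edge into the face $uwvz$. Then $w$ is no longer trapped, so another vertex $w'$ becomes trapped.

This vertex lies on the face vacated by $K$. That face contains the path $zuz'$ of vertices of degree five, so it is the quadrilateral $zuz'w'$, and the new embedding is optimal. By the first paragraph, applied to $w'$, there is a face $zz't$ where $t\ne u$ has degree five. The neighbors of $z$ are $u,v,z',w'$ and a vertex of $K$, so $t=v$. But if $zz'v$ is a face, then $v$ has degree four. This proves the claim.

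By minimality, $G-uv$ has a two-page book embedding. In its drawing, the subgraph $K_{2,3}$ with parts $\{u,v\}$ and $\{w,z,z'\}$ has only one face incident to both $z$ and $z'$. By the claim, $Q=uwvz$ and $Q'=uwvz'$ are therefore faces of $G-uv$. If $z'$ is not next to $w$ on the closed spine, we draw $uv$ in $Q'$. Consecutive vertices still share a face, so $G$ has a tour, a contradiction. The same applies to $z$. Hence the spine runs from $z$ through $Q$ to $w$, and on through $Q'$ to $z'$.

Any other arc of the spine in $Q$ or $Q'$ now joins one of $u,v$ to one of $z,z'$. For such an edge $ab$, let $F_{ab}$ be its face other than $Q$ and $Q'$. In the tour given by the spine, we route these arcs through the faces $F_{ab}$ instead. Then $u$ is linked only to $F_{uz}$ and $F_{uz'}$, and $v$ only to $F_{vz}$ and $F_{vz'}$. Draw $uv$ in $Q'$. If both links of $u$ lead to the same face, delete them and join $z$ to $z'$ by the walk $z,Q,w,Q,u,uvz',z'$. This is a tour of $V(G)$, and the same works for $v$.

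Otherwise the tour contains the paths $F_{uz},u,F_{uz'}$ and $F_{vz},v,F_{vz'}$ and $z,Q,w,Q',z'$. Delete their inner vertices, and give their ends
\[
F_{uz},\quad F_{uz'},\quad z',\quad F_{vz'},\quad F_{vz},\quad z
\]
the labels $1,\dots,6$ in this order. Each component of the remainder carries a positive even number of labels. The deleted paths joined the pairs $12,36,45$. In $G$ we can join the pairs $16,34,25$, or the pairs $23,56,14$. In both cases the first two pairs are joined by single links and the third through $u,Q,w,Q,v$.

A pairing gives a disconnected network exactly if one of its pairs is the label set of a component. If this happens for both new pairings, the two pairs concerned are disjoint. They are then $16$ and $23$, or $34$ and $56$, or $25$ and $14$. The remaining pair, namely $45$, $12$ or $36$, is also the label set of a component, although the original tour was connected. So one of the new pairings gives a tour of $V(G)$, a contradiction.
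\end{proof}

We fix an embedding without trapped vertices. Among all families of disjoint clusters, including the empty one, we choose one for which $H$ has the fewest edges. Then none of Lemmas~\ref{lem:loop}, \ref{lem:cycle} and~\ref{lem:lens} applies, since each would reduce the number of edges. In particular, $H$ has no face of length one. Also, $H$ has an edge, since otherwise resolving its only node would give a tour of $V(G)$.

An \emph{ear} is a small node of degree two that lies on a face bounded by a 3-cycle. We fix one such face for each ear and call it the \emph{pocket} of the ear. A \emph{digon} is a face bounded by a 2-cycle.

\begin{lemma}\label{lem:bad}
Let $R$ be bounded by a 2-cycle of $H$, or by a 3-cycle with a small corner. Suppose that all nodes inside $R$ are ears, and that some face in $R$ is incident to all these ears and to all corners. Then $R$ has a bad corner.
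\end{lemma}
\begin{proof}
Link any two corners once, and each ear twice, to this face. The result is a passage. Without a bad corner, Lemma~\ref{lem:cycle} would apply.
\end{proof}

Thus every digon and every pocket has a bad corner. It follows that no two ears are adjacent, as the third corner of the pocket would be a small cutvertex. No two digons share an edge: if they share one edge, their union has no bad corner, and if they share two, neither has one.

The \emph{skeleton} $S$ is obtained from $H$ in two steps. First we delete all ears, which merges the pocket of each ear into its other face. By Lemma~\ref{lem:bad}, no resulting face bounded by a 2-cycle contains an ear. Then, as long as some face has length two and is bounded by two distinct edges, we delete one of them. This merges the face into the face on the other side of the deleted edge.

Consequently, every face $f$ of $S$ arises from a unique face of $H$, its \emph{main face}, by absorbing pockets and faces of length two. The main face is incident to all ears in $f$. It meets each angle of $f$ in exactly one gap, the \emph{main gap} of that angle. When a face of $S$ occurs in a network, we mean its main face, and nodes of $S$ are linked to it through their main gaps.

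\begin{lemma}\label{lem:skeleton}
The skeleton has the following properties.
\begin{enumerate}[(i)]
\item Every node has degree at least two, and every face has length at least three.
\item In $H$, an edge between two distinct big nodes has main faces on both sides.
\item Let a face of $S$ be bounded by a 3-cycle and contain an ear. Then it contains exactly one ear and has exactly one big corner, and these two are adjacent.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The skeleton is connected and has an edge. Suppose that a node $X$ has only one edge $XY$ in $S$. In $H$ it has at most two edges to $Y$, and at most two further edges, which lead to ears adjacent to $Y$. As $H$ has no bridge, there is a digon or pocket at $X$ and $Y$. Its bad corner can only be $Y$. Then $Y$ has degree five and is a small cutvertex, a contradiction. The deletions create no face of length one, and the claim about faces follows.

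(ii) A digon or pocket at this edge would have no bad corner.

(iii) Let $w$ be an ear in the face, let $X,Y$ be its neighbors, and let $Z$ be the third corner. The pocket of $w$ has a bad corner, so we may assume that $Y$ is small. By Lemma~\ref{lem:bad} the face has a bad corner, which must be $Z$. Since $Z$ has no inner leg, $w$ is the only ear. If $X$ were small too, then $XwY$ and $XwYZ$ would be faces of $G$, and $w$ would be trapped.
\end{proof}

We call the faces in~(iii) \emph{pending triangles}. There are two basic ways to cover an ear $w$. If the face of $S$ containing it is visited, we can \emph{attach} $w$ by linking it twice to this face. Alternatively, a big neighbor $X$ of $w$ can make a \emph{detour}, which is the cycle through $X$, the pocket, $w$ and the main face. A detour uses two gaps of $X$, both in the same angle of $S$.

Let $S^*$ arise from $S$ by placing a new vertex, a \emph{center}, in each face of length at least four and joining it to the main gap of every angle of that face. All faces of $S^*$ have length three. A cycle of $S^*$ is \emph{short} if it has length at most three and does not bound a face.

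If there are short cycles, we choose a region $R$ that is bounded by one and is minimal under inclusion. Every other cycle of length at most three in the closure of $R$ then bounds a face in $R$. The boundary of $R$ is not a loop, since the face of $R$ at that loop would give another loop, a 2-cycle, or a vertex of degree one.

We now consider two situations at once. Either there is no short cycle and $T=S^*$, or $R$ is bounded by a triangle and $T$ is the part of $S^*$ in the closure of $R$. In both, $T$ is a simple triangulation without separating triangles. A vertex of $T$ is \emph{inner} if it is not on the boundary of $R$. In the first situation $R$ stands for the whole sphere, and all vertices are inner.

A big node might run out of gaps if it had to make detours into all its pending triangles. To prevent this, we \emph{split} every inner big node $X$ that has at least two angles in pending triangles and at least one other angle. Choose two pending triangles at $X$. Replace $X$ by two adjacent \emph{halves}, distributing its edges so that both triangles become quadrilaterals, and give each quadrilateral a center. The halves have no common neighbor besides the new centers, and neither quadrilateral has a diagonal. So the result is again a simple triangulation without separating triangles. The splits do not interfere with each other, because a pending triangle has only one big corner. We denote the final triangulation by $T'$.

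To find paths in $T'$, we use two known results. In a biconnected plane graph with outer cycle $C$, a path or cycle $\Pi$ is \emph{Tutte} if every component left after deleting the vertices of $\Pi$ has at most three neighbors on $\Pi$, and at most two if it contains a vertex of $C$.

\begin{theorem}[Thomassen~\cite{Tho}; Thomas and Yu~\cite{TY}, Sanders~\cite{San}]\label{thm:tutte}
Consider a simple biconnected plane graph with outer cycle $C$. Any two vertices of $C$ are joined by a Tutte path through any given edge of $C$. Any three edges of $C$ lie on a Tutte cycle.
\end{theorem}

If $T'$ has an outer triangle, the \emph{apex} of an outer edge is the third vertex of the inner face of $T'$ at this edge.

\begin{lemma}\label{lem:hamilton}
Let $T'$ have the outer triangle $ABC$.
\begin{enumerate}[(i)]
\item $T'-\{A,B,C\}$ has a hamiltonian path between the apexes of any two outer edges.
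\item $T'-\{A,B\}$ has a hamiltonian path from the apex of $AB$ to $C$. If $T'\ne K_4$, it also has a hamiltonian cycle, and both can be chosen to contain any given edge of its outer cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $T'=K_4$ is trivial. Otherwise $T'$ has at least five vertices and is 4-connected. The inner neighbors of each outer vertex form a path between two distinct apexes, and these three paths meet only in their ends. So both graphs in the statement are triangulated disks bounded by a cycle $D$, and hence biconnected.

Mark the three apexes in~(i), and the apex of $AB$ and the vertex $C$ in~(ii). The marked vertices divide $D$ into arcs, and the inner vertices of each arc are adjacent to a single deleted vertex. By Theorem~\ref{thm:tutte} there is a Tutte path or cycle $\Pi$ of the required kind that contains all marked vertices and an edge of $D$.

Suppose that $\Pi$ misses a component $K$. If $K$ avoids $D$, it has at most three neighbors in $T'$. Otherwise it has just two neighbors on $\Pi$, and both lie on every arc that $K$ meets. In~(i), two arcs share only one vertex. In~(ii), $K$ could meet both arcs only if $\Pi$ contained no unmarked vertex of $D$, but the marked vertices are not consecutive on $D$. So $K$ meets only one arc, and again it has at most three neighbors in $T'$. In both cases these neighbors separate $K$ from a deleted vertex, contrary to 4-connectivity.
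\end{proof}

An ear in $R$ is a \emph{corner ear} if it lies in a pending triangle whose big corner is not inner. Let $W$ be the set of vertices of $G$ inside $R$, and let $W_0$ be $W$ without the corner ears.

\begin{lemma}\label{lem:realize}
Let $\Pi$ be a path or cycle of $T'$ that contains all vertices except the nodes on the boundary of $R$.
\begin{enumerate}[(i)]
\item If $\Pi$ is a cycle, then $W_0$ has a tour.
\item Let $\Pi$ be a path and $f_1,f_2$ distinct faces of $S$. Suppose that the $i$-th end of $\Pi$ is the center of $f_i$ or, if $f_i$ has no center, one of its corners. Then $W_0$ has a strand between $f_1$ and $f_2$.
\end{enumerate}
The tour or strand visits all faces whose centers lie on $\Pi$. Given an edge of $\Pi$ between two small nodes, it can be made to visit a prescribed face at this edge.
\end{lemma}
\begin{proof}
We turn $\Pi$ into a network. Each center is replaced by its face. In~(ii), an end that is not a center is linked to its face $f_i$, and we add a temporary link between $f_1$ and $f_2$. Each edge of $\Pi$ between two nodes or halves is replaced by links from both endpoints to one of the two faces of $S$ at this edge.

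We choose these faces one edge at a time, starting with the prescribed one. An endpoint that is an unsplit big node and already has its other link \emph{forbids} the face of that link. We choose a face that is not forbidden if there is one. Otherwise the two endpoints forbid different faces, and we obey one of them and \emph{overrule} the other. In this case the node that was obeyed is linked to both faces at the edge. At the end, every unsplit big node that was not overruled is linked to two different faces.

The network is closed. It stays closed when we delete all overruled nodes and all halves that are linked twice to the same face. We then reunite the remaining halves, and treat the ears as follows.
\begin{itemize}
\item[$-$] If a split node has two links to one face, this face is one of its two chosen triangles. We reroute one of the links through the pocket and the ear of that triangle.
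\item[$-$] If both halves of a node were deleted, we restore the node by a detour in one of its chosen triangles, which is a visited face.
\item[$-$] Every other ear of $W_0$ is attached if its face is visited. Otherwise it lies in a pending triangle, and the big corner makes a detour through it.
\end{itemize}

Now every inner big node uses distinct gaps, and we claim that they form an admissible set. A split node has at least five gaps in its chosen triangles and its non-pending angles, and it uses at most four of these. An unsplit node with at most one pending triangle uses at most four gaps. Any other unsplit node has only pending triangles. It has no big neighbor in $T$ and was not overruled. So one of its triangles is visited, and its gap in the pocket of that triangle is unused.

We resolve all big nodes that were not overruled. An overruled node $X$ has at most one pending triangle, and it forms a closed network with its detour, if any. It was overruled at an edge to another big node. The faces at this edge are not pending, and by Lemma~\ref{lem:skeleton}(ii) the two gaps of $X$ next to it are main gaps. Together with the detour these are at most four gaps. By C-2 we can resolve $X$ so that one of the two faces is visited. Both faces belong to the rest of the network, so the union is closed. Finally we remove the temporary link, which is not a bridge because all degrees are even.
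\end{proof}

\begin{lemma}\label{lem:noshort}
$S^*$ has no short cycle.
\end{lemma}
\begin{proof}
Otherwise consider the minimal region $R$. Its boundary is not a loop, and no two centers are adjacent. This leaves three cases.

\begin{description}
\item[Case 1] \emph{$R$ is bounded by a 2-cycle.} Let $X,Y$ be its vertices, and let $Z$ be the third vertex of the face of $R$ at one boundary edge. By minimality, $XZ$, $ZY$ and the other boundary edge also bound a face. So $Z$ has degree two in $S^*$. By Lemma~\ref{lem:skeleton}(i), all of $X,Y,Z$ are nodes and both triangles are faces of $S$.

Link $Z$ to both faces, $X$ to one and $Y$ to the other. Attach all ears in $R$, and resolve $Z$ if it is big. This is a passage. Both corners have an inner leg, so Lemma~\ref{lem:cycle} applies, a contradiction.

\item[Case 2] \emph{$R$ is bounded by a triangle of nodes $A,B,C$.} Each corner has an inner edge of $S$, since otherwise $R$ would be a face or would contain a center of degree three. So no corner is bad, and the faces $f_{AB},f_{BC},f_{AC}$ of $S$ on the inner sides of the three edges are distinct. Some corner has an outer leg, because the triangle does not bound a face. By Lemma~\ref{lem:cycle} and symmetry, we reach a contradiction once we find a passage between $A$ and $B$.

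Lemmas~\ref{lem:hamilton}(i) and~\ref{lem:realize} give a strand of $W_0$ between any two of the three faces. We link $A$ to its first end and $B$ to its second end. A corner ear is attached if its face is visited, and is covered by a detour otherwise. It remains to choose the strand so that P-3 holds.

If $f_{AC}$ is not a pending triangle with big corner $A$, take the strand between $f_{AB}$ and $f_{BC}$. The main gaps of $A$ in $f_{AC}$, of $B$ in $f_{AB}$ and of $C$ in $f_{BC}$ stay unused. The same works with $A$ and $B$ interchanged. If neither choice applies, then $A$ and $B$ are both big, so $f_{AB}$ is not pending. We take the strand between $f_{AC}$ and $f_{BC}$. The main gaps of $A$ and $B$ in $f_{AB}$ and of $C$ in $f_{BC}$ stay unused.

\item[Case 3] \emph{$R$ is bounded by an edge $e=XY$ of $S$ and two edges to a center.} Let $F$ be the face of this center, and let $\Phi$ be the face of $S$ at $e$ inside $R$. They are distinct, since $T$ is simple and $R$ is not a face. So $R$ is a lens, in which we reserve the main gaps of $\Phi$ and $F$, and each terminal has an inner edge of $S$. Some terminal has an outer leg, because the boundary of $R$ does not bound a face.

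Lemmas~\ref{lem:hamilton}(ii) and~\ref{lem:realize} give a strand of $W_0$ between $\Phi$ and $F$. If $T'\ne K_4$, they also give a tour of $W_0$ that visits $F$.

If $T'=K_4$ and $Y$ has only one inner leg, we construct a tour of $W_0$ that visits $\Phi$ or $F$ directly. Let $Z$ be the inner node. If $Z$ is small, link it twice to $F$ and attach the ears of $F$ inside $R$; an ear in $\Phi$ is a corner ear. Suppose that $Z$ is big. No ear in $R$ is adjacent to $Y$, so there is at most one in each of $\Phi$ and $F$, and all of them are adjacent to $Z$. If there are ears, $Z$ makes detours through them and is resolved. If there are none, we apply C-2 with $P=\emptyset$ at the edge $ZY$.

The strand extends to an odd traversal, and the tour to an even one. For this, we attach each corner ear whose face is $\Phi$ or is visited, and cover the others by detours. We claim that any one terminal with at least two inner legs can be spared. This is clear if it is small, so let it be big. If it has an angle of $S$ in $R$ other than those in $\Phi$ and $F$, we keep the main gap of that angle unused. This is automatic unless the angle lies in a pending triangle. In that case the opposite edge of the triangle joins two small nodes on the outer cycle of $T'-\{X,Y\}$. We prescribe this edge in Lemmas~\ref{lem:hamilton} and~\ref{lem:realize}, so that the triangle is visited and needs no detour. If the terminal has no such angle, its second inner leg gives it a non-main gap in one of the two angles, and this gap is never used.

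If both terminals have at least two inner legs, Lemma~\ref{lem:lens}(i) now applies. So we may assume that $Y$ has exactly one. If $X$ is big and has at least two inner legs, Lemma~\ref{lem:lens}(ii) applies. Otherwise all edges leaving $W$ end in one vertex $x$ of $X$ and one vertex $y$ of $Y$, and there are no corner ears. Then $W=W_0$ is enclosed by a curve through $x,\Phi,y,F$, and Lemma~\ref{lem:replace} shows that $W$ is a single vertex. This vertex is an ear, although $R$ contains an inner node of $S$. This is the final contradiction.\qedhere
\end{description}
\end{proof}

Our main result follows.

\begin{theorem}\label{thm:main}
Every planar graph of maximum degree at most five is subhamiltonian, that is, it admits a two-page book embedding.
\end{theorem}
\begin{proof}
Otherwise choose $G$ and $H$ as above. By Lemma~\ref{lem:noshort} we have $T=S^*$, so $T'$ is a simple triangulation without separating triangles, and $W_0=V(G)$. By Whitney's theorem~\cite{Whi}, $T'$ has a hamiltonian cycle. Lemma~\ref{lem:realize} turns it into a tour of $V(G)$, and Lemma~\ref{lem:tour} gives a two-page book embedding of $G$, a contradiction.
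\end{proof}

\begin{corollary}
A two-page book embedding of a 5-planar graph can be computed in polynomial time.
\end{corollary}
\begin{proof}
We follow the proof for each block. In Lemma~\ref{lem:trapped}, a trapped vertex leads either to an embedding with fewer trapped vertices, after at most three reflections, or to a reduction to $G-uv$. Once no vertex is trapped, we start with $H=G$. The choice of $H$ served only to rule out Lemmas~\ref{lem:loop}, \ref{lem:cycle} and~\ref{lem:lens}, so we form a new cluster whenever the proof meets one of them. Each such step removes an edge of $H$. After linearly many steps we obtain a tour, or a reduction as in Lemma~\ref{lem:replace}. A reduction makes a single recursive call on a smaller graph.

The required Tutte paths and cycles can be computed in polynomial time~\cite{SS}. With each cluster we store the passages or traversals from which it was built. Resolving it then takes a constant number of connectivity tests and at most one resolution of each big corner or terminal. The total time is therefore polynomial.
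\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclusions}

Two pages suffice for all 5-planar graphs. The usual counting argument, for which we claim no novelty, shows that they do not suffice for all 7-planar graphs. Take a prism with triangles $a_1a_2a_3$ and $b_1b_2b_3$ and edges $a_ib_i$, and join a new vertex to each of the two triangles. This triconnected graph has eight vertices and nine faces. Into each triangular face insert a vertex adjacent to its corners, and into each face $a_ia_{i+1}b_{i+1}b_i$ insert a vertex adjacent to $a_i$ and $b_{i+1}$ (indices modulo three). The result is 7-planar. In every embedding all nine faces contain a vertex, but a closed spine can enter at most eight of them.

The remaining question is whether every 6-planar graph is subhamiltonian. Our proof does not settle it, because a corner of degree six can have an inner leg and three outer legs, and then Lemma~\ref{lem:cycle} does not apply. It would also be interesting to embed 5-planar graphs in linear time.

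\end{document}
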